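\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\la{\langle}\def\ra{\rangle}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\z#1{{\bf Z}(#1)}
\def\nor{\trianglelefteq}
\def\V#1{{\rm V}(#1)}
\def\N#1{{\rm N}(#1)}
\def\P#1{{\rm P}_{\rm v}(#1)}
\def\o#1{\overline{#1}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{hy}[lem]{Setting}

\title{The values up to $7/8$ of the proportion of vanishing elements in finite groups}
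\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\P G$ be the proportion of the elements of a finite group $G$ at which some irreducible character is zero. We determine all the values of $\P G$ in $[0,\frac78]$. They form an infinite well-ordered set. The bound $\frac78$ is sharp: every interval $(\frac78,\frac78+\varepsilon)$ contains a strictly decreasing sequence of values and uncountably many limit points of values.
\end{abstract}

\noindent\textbf{2020 MR Subject Classification}\,\, 20C15.

\section{Introduction}

An element $g$ of a finite group $G$ is \emph{vanishing} if $\chi(g)=0$ for at least one $\chi\in\irr G$. Write $\V G$ for the set of these elements and $\N G$ for its complement. This paper is about the set $\mathcal P$ of all the numbers
$$\P G=\frac{|\V G|}{|G|}.$$

L. Morotti and H. Tong-Viet \cite{MTV} found that the only members of $\mathcal P$ below $\frac23$ are $0$ and $\frac12$. Settling a conjecture from \cite{DPS}, A. Moret\'o and P.H. Tiep \cite{MT} proved that $G$ is solvable when $\P G<\P{\Alt_7}=\frac{1067}{1260}$. Y. Zeng, D. Yang and S. Dolfi \cite{ZYD} then showed that, below this bound, $\N G$ is an abelian normal subgroup, so that $\P G=\frac{m-1}m$ with $m\le6$. They classified the corresponding groups in \cite{YZD}. As far as we know, $\mathcal P$ has not been determined on any longer interval. We determine it up to $\frac78$, and a new infinite family appears.

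\begin{thmA}
The set $\mathcal P\cap[0,\frac78]$ consists of the numbers $\frac{m-1}m$ for $1\le m\le 8$, the number $\frac{1067}{1260}$, and the numbers
\begin{equation}\label{values}
\frac67+\frac1{64}\Big(1-\frac1{8^{r}}\Big)\Big(1-\frac1{p^{6s}}\Big),\qquad p\in\{3,5\},\quad r,s\ge1 .
\end{equation}
\end{thmA}

The list comes from a structure theorem, which also strengthens the result of Moret\'o and Tiep.

\begin{thmB}
Let $G$ be a finite group with $\P G<\frac78$. Then one of the following holds.
\begin{description}
\item[(a)] $\N G$ is a nilpotent normal subgroup of index $m\le7$, and it is abelian if $m\le6$.
\item[(b)] The Fitting subgroup $F$ of $G$ satisfies $[G:F]=7$ and $[F:\z F]=8$, and $\P G$ is one of the numbers \eqref{values}.
\item[(c)] $G$ is the direct product of $\Alt_7$ and an abelian group.
\end{description}
\end{thmB}

Thus, among solvable groups, the least value not of the form $\frac{m-1}m$ is $\frac67+\frac{637}{46656}$. The least limit point of $\mathcal P$ is $\frac67+\frac7{512}=\frac{3121}{3584}$.

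By Theorem A, the set $\mathcal P\cap[0,\frac78]$ is well-ordered and all its limit points are rational. One might hope that this is true of the whole of $\mathcal P$, by analogy with S. Eberhard's theorem on commuting probabilities \cite{E}. It is not, and both properties fail exactly at $\frac78$.

\begin{thmC}
For every $n\ge3$ we have $\frac78+\frac1{3\cdot4^n}\in\mathcal P$. For every $\varepsilon>0$, the interval $(\frac78,\frac78+\varepsilon)$ contains uncountably many irrational limit points of $\mathcal P$.
\end{thmC}

We do not settle whether $\mathcal P$ is nowhere dense in $[0,1]$.

From \cite{ZYD} we take the strategy of confining $\N G$ to a normal subgroup of small index and then studying vanishing sums of roots of unity. Section 2 gathers known results. Section 3 analyses the actions of groups of order $5$, $6$ and $7$, and the three theorems are proved in Section 4. The nonsolvable case depends on the classification of finite simple groups.

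All groups are finite, and notation for characters follows \cite{I}. We write $A_p$ and $A_{p'}$ for the Sylow $p$-subgroup and the $p$-complement of a nilpotent group $A$, and $\zeta_n=e^{2\pi i/n}$.

\section{Preliminaries}

\begin{lem}\label{basic}
Let $M\nor G$, let $T$ be a transversal for $M$ in $G$, and let $x\in G$.
\begin{description}
\item[(1)] If $x\in\N G$, then $xM\in\N{G/M}$ and $x$ fixes a member of every $G$-orbit on $\irr M$.
\item[(2)] If $x\in M$, then $x\in\V G$ if and only if $\sum_{t\in T}\theta(x^t)=0$ for some $\theta\in\irr M$.
\item[(3)] If $G$ is a $p$-group, then $\N G=\z G$.
\item[(4)] If $M$ is nilpotent of class at most $2$ and $\theta\in\irr M$, then $\theta$ is zero off $\z\theta$ and $[M:\z\theta]=\theta(1)^2$. Consequently $\N G\cap M\subseteq\bigcup_{t\in T}\z\theta^t$ and $|\N G\cap M|\le|G|/\theta(1)^2$.
\end{description}
\end{lem}
\begin{proof}
Parts (1) and (2) follow from inflation and Clifford theory; see \cite{INW} and \cite[Lemma 2.6]{ZYD}. Part (3) is \cite[Theorem B]{INW}. Part (4) follows from (2) and \cite[2.30, 2.31]{I}.
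\end{proof}

Let $R_p$ denote the sum of all $p$-th roots of unity. Let $R_5'$ and $R_5''$ denote sums obtained from $R_5$ by replacing one, respectively two, of its terms $\zeta$ by the two terms $-\zeta\zeta_3-\zeta\zeta_3^2$.

\begin{lem}[{\cite[Theorem 3.1]{PR}}]\label{sums}
A vanishing sum of at most seven roots of unity can be partitioned into subsums, each of which is a root of unity times one of $R_2,R_3,R_5,R_7,R_5',R_5''$.
\end{lem}

For a nonabelian simple group $S$, let $\rho(S)$ be the proportion of $s\in S$ such that every $\Aut(S)$-orbit on $\irr S$ contains a character that is nonzero at $s$.

\begin{lem}\label{simple}
Let $S$ be a nonabelian simple group, $S\le T\le\Aut(S)$ and $Y=T/S$.
\begin{description}
\item[(1)] If $x\in T$ fixes a member of every $T$-orbit on $\irr S$, then $xS$ is a $2$-element and $\la xS\ra\cap\z Y=1$.
\item[(2)] The elements of odd order of $Y$ centralize the squares of the elements of ${\bf O}_2(Y)$. A Sylow $2$-subgroup of $Y$ has cyclic derived subgroup.
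\item[(3)] If $Y$ is nonabelian, then $S$ has an irreducible character of $p$-defect zero for every prime $p$.
\item[(4)] $\rho(S)<\frac18$ unless $S=\Alt_7$, and $\rho(\Alt_7)=\frac{193}{1260}$.
\end{description}
\end{lem}
\begin{proof}
(1) By \cite{DNPST} (see also \cite[Section 8]{Mo}), an element of odd order of $T$ that fixes a member of every $T$-orbit on $\irr S$ lies in $S$. So $xS$ is a $2$-element. By \cite[Theorem C]{FS} and Brauer's permutation lemma, every nontrivial element of $Y$ moves some $\theta\in\irr S$. If that element is central in $Y$, it moves all the $T$-conjugates of $\theta$, so it is not a power of $xS$.

(2) By \cite[Theorem 2.5.12]{GLS} and \cite{Atlas}, either $\Out(S)$ has cyclic derived subgroup, or $\Out(S)\cong\Sym_4\times C_f$. In the first case $Y$ is supersolvable, so it has a normal $2$-complement, and the claims follow. In the second case, either the projection of $Y$ to $\Sym_4$ is a $2$-group and the elements of odd order are central, or ${\bf O}_2(Y)$ projects into the normal four-group and its squares are central. Also, the derived subgroup of $D_8\times C_f$ has order $2$.

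(3) Here $S$ is neither alternating nor sporadic, so \cite[Corollary 2]{GO} applies.

(4) If $S$ has characters of defect zero for all primes, then $\rho(S)=1/|S|$. By \cite[Corollary 2]{GO}, this leaves $\Alt_n$ with $n\ge7$ and ten sporadic groups. For $\Alt_7$ and the sporadic groups, the claim is read from the tables in \cite{Atlas}. (Only $2$-elements need be considered in the sporadic groups, or $\{2,3\}$-elements in $Suz$ and $Co_3$.)

Let $S=\Alt_n$ with $n\ge8$, and let $s\in S$ have $a$, $b$, $c$ cycles of lengths $1$, $2$, $3$. The partitions $(n-1,1)$, $(n-2,2)$, $(n-2,1,1)$ and $(n-3,2,1)$ give $\Aut(S)$-invariant irreducible characters of $S$. Their values at $s$ are
$$a-1,\qquad \tfrac{a(a-3)}2+b,\qquad\tfrac{(a-1)(a-2)}2-b,\qquad\tfrac{a(a-2)(a-4)}3-c.$$
If none of these is zero, then either $a\ge4$; or $a=3$ and $b\ge2$; or $a\in\{0,2\}$, $b\ge2$ and $c\ge1$. For $n\ge9$ the group $S$ is $7$-transitive, so the averages over $S$ of $\binom a4$, $\binom a3\binom b2$ and $\binom b2c$ are $\frac1{24}$, $\frac1{48}$ and $\frac1{24}$. Hence $\rho(S)\le\frac5{48}$. For $n=8$ only the first alternative is possible, and $\rho(S)\le\frac1{24}$.
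\end{proof}

\begin{lem}\label{a7}
\begin{description}
\item[(1)] $\N{\Alt_7}$ has $386$ elements, and $210$ of them have order $6$.
\item[(2)] A proper subgroup of $\Alt_7$ containing a $7$-cycle or $\Alt_6$ has no element of order $6$.
\item[(3)] Every irreducible $\Alt_7$-module, over any field, has a nonzero vector fixed by a $7$-cycle or by $\Alt_6$.
\item[(4)] Each of $2.\Alt_7$ and $3.\Alt_7$ has an irreducible character that is zero on all preimages of elements of order $6$ of $\Alt_7$.
\end{description}
\end{lem}
\begin{proof}
See \cite{Atlas,Brauer}. In (2), the subgroup is $\Alt_6$ or lies in a copy of ${\rm PSL}_3(2)$. In (3), a $7$-cycle has nonzero fixed vectors except on the deleted permutation module of dimension $6$, where $\Alt_6$ has one. In (4), take the characters of degrees $36$ and $24$, which have defect zero for the primes $3$ and $2$ respectively.
\end{proof}

\section{Auxiliary results}

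Let $A$ be a finite module for a group $H$, written additively. Call $a\in A$ \emph{vanishing} if $\sum_{h\in H}\alpha(ha)=0$ for some $\alpha\in\irr A$, and let $v(A)$ be the proportion of such elements. If $A\nor G$ and $H$ is the quotient of $G$ by a normal subgroup that contains and centralizes $A$, this means that $a\in\V G$, by Lemma~\ref{basic}(2).

The property depends only on the submodule generated by $a$, and it is unchanged if an element fixed by $H$ is added to $a$. An element with a vanishing homomorphic image is vanishing, so $v(A)\ge v(A/A_0)$ for every submodule $A_0$.

Suppose that $H=\la x\ra$ has order $5$ or $7$. If $|H|=5$, the \emph{parts} of $A$ are the two direct summands $[A_2,H]$ and $[A_3,H]$. If $|H|=7$, let $\mathcal R=\mathbb Z_2[\xi]$ with $\xi$ of order $7$, an unramified cubic extension of the $2$-adic integers. Then $[A_2,H]=A^+\oplus A^-$, where $A^\pm$ is an $\mathcal R$-module on which $x$ acts as $\xi^{\pm1}$. The \emph{parts} of $A$ are then $A^+$, $A^-$, $[A_3,H]$ and $[A_5,H]$. The case $|H|=5$ of the next lemma is essentially \cite[Lemma 3.3]{ZYD}.

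\begin{lem}\label{57}
Let $H$ have order $q\in\{5,7\}$ and act trivially on $A_q$. If $q=5$, an element is vanishing if and only if it has nonzero projections on both parts. If $q=7$, it is vanishing if and only if it has nonzero projections on at least three parts. In particular, $v(A)=0$ or $v(A)>\frac34$.
\end{lem}
\begin{proof}
Suppose that $\sum_i\alpha(x^ia)=0$. If the $p$-parts of the terms are not all equal, then $a$ has nonzero projection on $[A_p,H]$. So $R_q$ does not occur. For $q=5$ the sum has type $R_2+R_3$, and both projections are nonzero. For $q=7$ the type is $R_5''$, $R_5+R_2$ or $R_3+2R_2$. In the first case the $p$-parts are nonconstant for $p=2,3,5$, as required. In the other two cases it is enough to show that $a$ has nonzero projections on both $A^+$ and $A^-$.

Suppose not. By symmetry we may assume that the $2$-parts of the terms are a constant times $e^{2\pi\sqrt{-1}\,t_i}$, where
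$$t_i=\Tr(c\xi^i)\in\mathbb Q_2/\mathbb Z_2,\qquad 0\ne c\in\mathcal R[\tfrac12]/\mathcal R.$$
Let $2^e$ be the order of $c$. Shifting the indices, we may assume that $2^{e-1}c=\frac12$. The set $I=\{i:2^{e-1}t_i=0\}$ is then $\{1,2,4\}$ or $\{3,5,6\}$. So no five of the $t_i$ are equal, which excludes $R_5+R_2$.

Consider $R_3+2R_2$. If $e=1$, then two or five of the $t_i$ are nonzero, rather than four. If $e\ge2$, the indices of each subsum lie all inside $I$ or all outside $I$. Hence $I$ indexes the subsum $R_3$, and $t_i$ is constant on $I$. Applying the Frobenius automorphism, we see that $t_{2i}-t_i=\Tr(c'\xi^i)$ for some $c'$. This sequence is zero on $I\cup\{0\}$, which contains three consecutive residues modulo $7$, so $c'=0$. Thus three of the four $t_i$ with $i\notin I$ are equal, and these four terms cannot form $2R_2$.

For the converse, note that the $q$-th cyclotomic polynomial is irreducible modulo $p$ for $(q,p)=(5,2),(5,3),(7,3),(7,5)$. In these cases, if $a$ has nonzero projection on $[A_p,H]$, then every sequence of $q$ complex $p$-th roots of unity with product $1$ has the form $(\alpha(x^ia))_i$. The same holds for $(q,p)=(7,2)$ if the projections on $A^+$ and $A^-$ are both nonzero. If one of them is nonzero, some sequence of signs with exactly four entries $-1$ occurs. Multiplying these sequences, we obtain the vanishing sum $-R_3+R_2$ when $q=5$. When $q=7$ we obtain, according to the three parts involved, one of
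$$R_3+R_2+R_2,\qquad -R_5+R_2,\qquad 1+\zeta_5^2+\zeta_5^3-(\zeta_5+\zeta_5^4)(\zeta_3+\zeta_3^2).$$

Finally, if $v(A)\neq0$, then $v(A)\ge\frac{15}{16}\cdot\frac{80}{81}$ or $v(A)\ge(\frac78)^2\cdot\frac{728}{729}$.
\end{proof}

The next lemma is the source of the numbers \eqref{values}.

\begin{lem}\label{seven}
Let $B\nor G$ be nilpotent of index $7$, and put $Z=\z B$ and $H=G/B$. Assume that $[B:Z]=|B'|=8$, that $H$ acts nontrivially on $B/Z$, that $B_7\le\z G$, and that $v(B/B')=0$. Then either $\N G=B$, or $\P G$ is one of the numbers \eqref{values}. All the numbers \eqref{values} occur in this way.
\end{lem}
\begin{proof}
The group $E=B/Z$ is elementary abelian, $H$ permutes its nontrivial elements regularly, and $B'\cong\wedge^2E\cong E^*$. Choose notation so that $E=E^+$ and $B'=(B')^-$. Applying Lemma~\ref{basic}(1) to a nonprincipal character of $E$ gives $\N G\subseteq B$.

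Let $b\in B-Z$ and $\theta\in\irr B$, and consider the sum in Lemma~\ref{basic}(2). If $\theta$ is linear, the sum is nonzero because $v(B/B')=0$. Otherwise $\z\theta/Z$ has order $2$, so exactly one term of the sum is nonzero. Hence $B-Z\subseteq\N G$, and
$$\P G=\tfrac67+\tfrac1{56}\,v(Z).$$
If $v(Z)=0$, then $\N G=B$. Otherwise, by Lemma~\ref{57}, $Z$ has at least three nonzero parts, while $B/B'$ has at most two, one of them being $(B/B')^+$. It follows that the nonzero parts of $Z$ are $Z^+$, $Z^-=B'$ and $[Z_p,H]$ for a single $p\in\{3,5\}$. Their orders are $8^r$, $8$ and $p^{6s}$ with $r,s\ge1$. So $v(Z)=\frac78(1-8^{-r})(1-p^{-6s})$, which gives \eqref{values}.

For the last claim, let $Q=\mathbb F_8\times\mathbb F_8$ with multiplication
$$(u,w)(u',w')=(u+u',\,w+w'+u^2u').$$
This is a Sylow $2$-subgroup of $Sz(8)$, and $Q'=\z Q$ has order $8$. Let $H=\mathbb F_8^\times$ act by $(u,w)\mapsto(hu,h^3w)$, and let $W$ be the irreducible $\mathbb F_pH$-module of dimension $6$. Take $B=Q\times(Q/Q')^r\times W^s$ and $G=B\rtimes H$. Then $B/B'$ has only two nonzero parts, so the hypotheses hold, and $Z$ has the parts described above.
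\end{proof}

We turn to groups of order $6$. Let $\OO=\mathbb Z_2[\omega]$ with $\omega$ of order $3$, and put
$$\TT=\OO[\tfrac12]/\OO=\TT_0\oplus\omega\TT_0,\qquad\TT_0=\mathbb Q_2/\mathbb Z_2,\qquad \mathbb L=\tfrac\omega2+\TT_0.$$

\begin{hy}\label{six}
The group $H=\la x,y\ra$ has order $6$, with $o(x)=3$ and $o(y)=2$, and $A$ is an $H$-module of $2$-power order with $\cent Ax=0$. We regard $A$ as an $\OO$-module, with $\omega$ acting as $x$.
\end{hy}

\begin{lem}\label{crit}
In Setting~\ref{six}, $a\in A$ is vanishing if and only if there are an $\OO$-linear map $f:A\to\TT$ and $k\in\{0,1,2\}$ such that
\begin{equation}\label{star}
f(a)\in\mathbb L\qquad\text{and}\qquad f(\omega^kya-a)=\tfrac14 .
\end{equation}
\end{lem}
\begin{proof}
The characters of $A$ are the maps $a\mapsto e^{2\pi i\Tr f(a)}$ with $f:A\to\TT$ linear over $\OO$. The six terms of the sum over $H$ form two triples, coming from $f(a)$ and $f(ya)$, and each triple has product $1$. The sum is zero exactly when the terms can be matched in opposite pairs. The three pairs cannot all join the two triples, since that would give $1=(-1)^3$. So there is one pair inside each triple and one pair joining them.

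For $u=t+s\omega$ with $s,t\in\TT_0$, the traces of $u$, $\omega u$, $\omega^2u$ are $2t-s$, $-t-s$, $-t+2s$. The last two differ by $\frac12$ exactly when $u\in\mathbb L$. Hence the sum is zero if and only if, for some $i$ and $j$, the elements $\omega^if(a)$ and $\omega^jf(ya)$ lie in $\mathbb L$ and differ by $\pm\frac14$. Now replace $f$ by $\pm\omega^if$.
\end{proof}

\begin{lem}\label{cyc}
Assume Setting~\ref{six} with $H$ cyclic. Let $a\in A$ and $w=ya-a$, and suppose that $4w=0$.
\begin{description}
\item[(1)] If $2w=0$, then $a$ is not vanishing.
\item[(2)] If $2w\notin\OO a$, then $a$ is vanishing.
\item[(3)] Let $0\ne2w\in\OO a$. Then $o(a)=2^{j+1}$ with $j\ge2$. If $w\notin\OO a$, which is always the case for $j\ge3$, then $a$ is vanishing if and only if $2w=2^ja$. If $w\in\OO a$, then $a$ is vanishing if and only if $w=\pm2a$.
\end{description}
\end{lem}
\begin{proof}
Note that $(y-1)w=-2w$. Suppose that $2w\neq0$ and $\lambda\in\OO$. Applying $y-1$ shows that $2w=\lambda a$ implies $\lambda\in4\OO$, and that $w=\lambda a$ implies $\lambda\in2+4\OO$. This proves the statements about $j$.

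In case (2) we have $\OO a\cap\OO w=0$. As $\TT$ is an injective $\OO$-module, there is an $f$ with $f(a)=\frac\omega2$ and $f(w)=\frac14$.

Suppose that \eqref{star} holds with $k\ne0$. Then $\omega^kf(w)=(1-\omega^k)f(a)+\frac14$, and $1-\omega^k$ is a unit. So $f(4a)=0$ and $f(2a)\in\{0,\frac12\}$. Hence $\omega^kf(2w)$ is $\frac12$ or $\frac{\omega^k}2$, which is nonzero. By the first paragraph, $2w\notin\OO a$. In cases (1) and (3) we may therefore take $k=0$, and \eqref{star} reads $f(a)=\frac\omega2+t$ and $f(w)=\frac14$ with $t\in\TT_0$. Part (1) follows.

In (3), if $w\notin\OO a$, write $2w=2^jca$ with $c^3=1$. Then $f$ exists if and only if $2^jct=\frac12$ has a solution $t\in\TT_0$, that is, if and only if $c=1$. If $w=2\mu a$ with $\mu$ a unit, then $f$ exists if and only if $2\mu t=\frac14$ has a solution $t\in\TT_0$, that is, if and only if $\mu\equiv\pm1\pmod4$.
\end{proof}

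For cyclic $H$, let $y$ act on $\TT\times\TT$ by interchanging the coordinates. For $n\ge3$, define
$$M_n=\{(u,u')\in\TT\times\TT:\ 2^nu=0,\ 4u=4u'\}.$$
Modules of this kind occur in the proof of \cite[Proposition 3.10]{ZYD}, and the modules in Setting~\ref{six} with $v(A)=0$ are classified in \cite{YZD}. We need the exact gap that follows $0$.

\begin{pro}\label{gap}
In Setting~\ref{six}, $v(A)=0$ or $v(A)\ge\frac14$. Moreover, $v(M_n)=\frac14+\frac2{4^n}$.
\end{pro}
\begin{proof}
Suppose first that $H\cong\Sym_3$. The involutions $y_k=\omega^ky$ are conjugate and act semilinearly. Since $1+2\omega$ is a unit, $A=Z_k\oplus\omega Z_k$, where $Z_k=\cent A{y_k}$. Write $a=z_1+\omega z_2$ accordingly, so that $y_ka-a=-(1+2\omega)z_2$. The restriction of $f$ to $Z_k$ is $f_0+\omega f_1$, where $f_0,f_1:Z_k\to\TT_0$ are arbitrary homomorphisms. Condition \eqref{star} becomes
$$f_0(z_2)=-\tfrac14,\qquad f_1(z_2)=\tfrac12,\qquad f_1(z_1)=\tfrac14 .$$
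This forces $2z_1$ and $2z_2$ to be nonzero and distinct. So $v(A)=0$ if $|2Z_0|\le2$.

Otherwise, passing to a quotient, we may assume that $Z_0$ is $C_4\times C_4$ or $C_8$. In the first case, the $96$ bases $(z_1,z_2)$ give vanishing elements. In the second, for each $k$ so do the $8$ pairs with $o(z_1)=8$ and $o(z_2)=4$, and $k$ is determined by $a+2A$. So $v(A)\ge\frac{96}{256}=\frac{24}{64}=\frac38$. (These two counts are also in \cite[Lemma 3.7]{ZYD}.)

Now let $H$ be cyclic. The module $D=(y-1)A$ is a quotient of $A$ on which $y$ acts as $-1$. If $4D\ne0$, then $D$ maps onto $\OO/8\OO$. Every generator $a$ of this module satisfies \eqref{star} with $k=0$ and $f(a)=\frac\omega2-\frac18$, so $v(A)\ge\frac34$.

Assume that $4D=0$ and that some $a_0$ is vanishing. By the proof of Lemma~\ref{cyc}, $a_0$ satisfies \eqref{star} with $k=0$ for some $f$. Replacing $A$ by its image under $b\mapsto(f(b),f(yb))$, we may assume that $A\le\TT\times\TT$ and that $a_0=(u_0,u_0+\frac14)$, which is still vanishing.

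The map $(u,u')\mapsto u'-u$ sends $A$ onto $\frac14\OO/\OO$. Its kernel contains $(\frac12,\frac12)$, so it equals $\{(u,u):u\in U\}$ with $U=2^{-n}\OO/\OO$ and $n\ge1$. The units of $\OO$ permute transitively the fibres over the elements of order $4$, and the other fibres contain no vanishing elements. Therefore $v(A)$ is $\frac34$ times the proportion of $u\in u_0+U$ for which $a=(u,u+\frac14)$ is vanishing.

For this $a$ we have $w=(\frac14,-\frac14)$. If $u=c/8$ with $c\equiv1\pmod2$, then $w=2c^{-1}a$. So Lemma~\ref{cyc} shows that $a$ is vanishing exactly when $u$ lies in
$$\mathcal B=\{u:4u=0\}\ \cup\ \{u:2u=\pm\tfrac14\}\ \cup\ \bigcup_{j\ge3}\{u:2^ju=\tfrac12\}.$$
If $u_0\notin U$, then $u_0+U\subseteq\mathcal B$, unless $o(u_0)=8$ and $n=2$, when half of the coset lies in $\mathcal B$. If $u_0\in U$ and $n\le2$, then $U\subseteq\mathcal B$. In the remaining case $A=M_n$, and
$$|\mathcal B\cap U|=16+8+\sum_{j=3}^{n-1}4^j=\frac{4^n+8}3 .$$
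Since $|U|=4^n$, both claims follow.
\end{proof}

\section{Proof of the main theorems}

We use a hypothesis that is inherited by factor groups, by Lemma~\ref{basic}(1).

\begin{hy}\label{main}
The set $X\subseteq\N G$ is a union of conjugacy classes of $G$ with $|X|>|G|/8$. We write $B=\la X\ra$ and $m=[G:B]$, so that $m\le7$.
\end{hy}

\begin{pro}\label{abelian}
In Setting~\ref{main}, if $B$ is abelian then $B=\N G\cap B$.
\end{pro}
\begin{proof}
Put $H=G/B$. We know that $v(B)<1-\frac m8$, and we must show that $v(B)=0$. We may assume that $m>1$.

If $m$ is a power of a prime $p$, then Lemma~\ref{basic}(3) applied to $G/B_{p'}$ gives $B_p\le\z G$. For $m\le4$, a vanishing sum of $m$ roots of unity has nonconstant $p$-parts, so $v(B)=0$. For $m=5$ and $m=7$ we apply Lemma~\ref{57}.

Let $m=6$, and take $x,y\in H$ of orders $3$ and $2$. The Sylow $3$-subgroup $P$ of $G/B_{3'}$ is normal and contains the image of $X$. If $P$ were nonabelian, Lemma~\ref{basic}(4) applied modulo $\gamma_3(P)$ would give $|X|\le|G|/9$. Hence $x$ centralizes $B_3$.

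Next, $B_2=\cent{B_2}x\oplus[B_2,x]$. An element $c$ of the first summand with $yc\ne c$ is vanishing, as one sees from a character with $\alpha(yc-c)=-1$. Since $X$ generates $B$, it follows that $H$ acts trivially on $\cent{B_2}x$.

Suppose that $\sum_h\alpha(ha)=0$ for some $a\in B$. The $3$-parts of the terms take at most two values, which excludes $R_3$ and $R_5'$. So the sum has type $3R_2$, and the $2$-parts of the terms also add up to zero. Thus the projection of $a$ on $[B_2,x]$ is vanishing. Proposition~\ref{gap} now gives $v(B)\ge\frac14$, a contradiction.
\end{proof}

\begin{pro}\label{nilp}
In Setting~\ref{main}, suppose that $B$ is nilpotent and nonabelian. Then $m=7$, $B/\z B$ is elementary abelian of order $8$, and the hypotheses of Lemma~\ref{seven} hold.
\end{pro}
\begin{proof}
Suppose first that $B'$ is a minimal normal subgroup of $G$. Then $B'\le\z B$, and both $B'$ and $E=B/\z B$ are elementary abelian $p$-groups. Each $1\ne\lambda\in\irr{B'}$ defines a nonzero alternating form $\beta_\lambda(b,c)=\lambda([b,c])$ on $E$. Its radical is $Z_\lambda/\z B$, where $Z_\lambda=\z\theta$ for every $\theta\in\irr B$ over $\lambda$. By Lemma~\ref{basic}(4), $X\subseteq\bigcup_\lambda Z_\lambda$, and $[B:Z_\lambda]$ is a square less than $8$. So $p=2$ and every $\beta_\lambda$ has rank $2$.

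Let $U_\lambda\le E^*$ be the two-dimensional annihilator of $Z_\lambda/\z B$. These subspaces span $E^*$. Any two of them meet nontrivially, as otherwise some $\beta_{\lambda\mu}$ would have rank $4$. They have no common nonzero vector, because $X$ generates $B$. Hence $\dim E=3$. The forms in a subspace of $\wedge^2E^*$ of dimension at most $2$ have a common linear factor, so $B'\cong\wedge^2E\cong E^*$. As $G/B$ acts irreducibly on this module of order $8$, we get $m=7$. Also, $B$ has no abelian subgroup of index $2$.

Suppose next that $B$ has class $2$, and let $B'/L$ be a chief factor of $G$. The previous case applies to $G/L$, so $B$ has no abelian subgroup of index $2$. By Lemma~\ref{basic}(4), the character degrees of $B$ are $1$ and $2$. Then $[B:\z B]=8$ by \cite[Theorem 12.11]{I}. Hence $B/\z B$ is elementary abelian and $|B'|\le8$, so $L=1$.

We now rule out class at least $3$. Passing to a factor group, we may assume that $L=\gamma_3(B)$ is a minimal normal subgroup of $G$. Let $Z/L=\z{B/L}$. By the previous case, $G/B$ has order $7$ and acts irreducibly on $E=B/Z$ and on $B'/L\cong E^*$. The three subgroups lemma gives $[Z,B']=1$. So commutation induces a nonzero equivariant bilinear map $E\times E^*\to L$, and $|L|$ is $2$ or $8$.

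We claim that $[b,B']=L$ for all $b\in B-Z$. If $|L|=2$, this follows from the irreducibility of $E$. If $|L|=8$, identify $E$, $E^*$ and $L$ with $\mathbb F_8$, so that a generator of $G/B$ acts on them as $\xi$, $\xi^{-1}$ and $\xi^k$, with $k\not\equiv0\pmod7$. The map has the form $\sum_{0\le i,j\le2}c_{ij}u^{2^i}w^{2^j}$, and $c_{ij}\ne0$ requires $2^i-2^j\equiv k\pmod7$. Exactly one pair $(i,j)$ satisfies this congruence, and the claim follows.

If $\theta\in\irr B$ lies over $1\ne\lambda\in\irr L$, then $\theta(b)=\theta(b^c)=\theta(b)\lambda([b,c])$ for all $c\in B'$. So $\theta$ is zero on $B-Z$. This gives $X\subseteq Z$, a contradiction.

Finally, $B_7\le\z G$ by Lemma~\ref{basic}(3) applied to $G/B_{7'}$. Since $v(B/B')<\frac18$, Lemma~\ref{57} gives $v(B/B')=0$.
\end{proof}

\begin{lem}\label{trivial}
In Setting~\ref{main}, suppose that $B$ is nilpotent and that $\la x\ra\cap\z B=1$ for all $x\in X$. Then $B=1$.
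\end{lem}
\begin{proof}
This is clear if $B$ is abelian. Otherwise, Proposition~\ref{nilp} gives $m=7$ and $x^2=1$ for all $x\in X$. At most $\frac34$ of the elements of a nonabelian group have trivial square, so $|X|\le\frac3{28}|G|<|G|/8$, a contradiction.
\end{proof}

The next result is also a consequence of the Isaacs--Navarro--Wolf conjecture, recently proved in \cite{YZ} and \cite{R}. Under our hypothesis, the regular orbit argument of \cite{INW} is enough.

\begin{pro}\label{solv}
In Setting~\ref{main}, if $G$ is solvable then $B$ is nilpotent.
\end{pro}
\begin{proof}
Let $W$ be a chief factor of $G$ and put $\o G=G/\cent GW$. By induction on $|G|$, the image $\o B$ of $B$ is nilpotent. The abelian normal subgroup $\z{\o B}$ acts faithfully and completely reducibly on $\irr W$. So some $\lambda\in\irr W$ has trivial stabilizer in $\z{\o B}$, and the same holds for all its $G$-conjugates. Each $x\in X$ fixes one of these conjugates, so $\la\o x\ra\cap\z{\o B}=1$. By Lemma~\ref{trivial}, $\o B=1$. Thus $B$ centralizes every chief factor, and it lies in the Fitting subgroup.
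\end{proof}

We come to the nonsolvable groups. Part of the argument refines that of \cite[Section 4]{MTV}.

\begin{pro}\label{just}
Let $G$ be a nonsolvable group all of whose proper quotients are solvable. If $\P G<\frac78$, then $G\cong\Alt_7$.
\end{pro}
\begin{proof}
The group $G$ has a unique minimal normal subgroup $M=S_1\times\dots\times S_k$, where the $S_i$ are isomorphic to the nonabelian simple group $S=S_1$, and $\cent GM=1$. Put $X=\N G$, $B=\la X\ra M$ and $m=[G:B]$. Propositions~\ref{nilp} and~\ref{solv} apply to $G/M$. In particular, $B/M$ is nilpotent, and it is abelian unless $m=7$.

Let $\o G$ be the permutation group induced by $G$ on the factors $S_i$. Choose a set $\Delta$ of representatives for the orbits of $\z{\o B}$. Then $\Delta$ and its conjugates have trivial stabilizer in $\z{\o B}$. Take a character of $M$ whose nonprincipal components are those in $\Delta$. By Lemma~\ref{basic}(1), each $x\in X$ stabilizes a conjugate of $\Delta$. So Lemma~\ref{trivial} gives $\o B=1$, that is, $B$ normalizes every $S_i$.

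Put $T={\bf N}_G(S)/\cent GS$ and $Y=T/S$. Let $x_1\in T$ be the image of $x\in B$, and let $E\nor Y$ be the image of $B$. Then $[Y:E]$ divides $m$, and $B/M$ embeds in $E^k$. Choose $g_i\in G$ with $S^{g_i}=S_i$, and for $\theta\in\irr S$ put $\Theta=\prod_i\theta^{g_i}\in\irr M$. The first component of every $G$-conjugate of $\Theta$ is a $T$-conjugate of $\theta$. So, for $x\in X$, Lemmas~\ref{basic}(1) and~\ref{simple}(1) show that $x_1S$ is a $2$-element and that
\begin{equation}\label{centre}
\la x_1S\ra\cap\z Y=1 .
\end{equation}
In particular, $E$ and $B/M$ are $2$-groups.

Assume that $E\ne1$. By \eqref{centre}, $Y$ is nonabelian. If $m\in\{1,2,4\}$, then $G/M$ is a $2$-group and $B/M$ is central in it by Lemma~\ref{basic}(3), against \eqref{centre}. So $m\in\{3,5,6,7\}$. We claim that $x_1^2\in S$ for all $x\in X$.

If $m$ is odd, then $Y$ is generated by $E$ and elements of odd order. By Proposition~\ref{nilp} and Lemma~\ref{simple}(2), $x_1^2S$ is central in $Y$. So it is trivial by \eqref{centre}.

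If $m=6$, then $E$ is abelian. Suppose that its exponent is $2^n\ge4$, and put $\Omega=E^{2^{n-1}}$. A Sylow $2$-subgroup of $Y$ has the form $E\la y\ra$. By Lemma~\ref{simple}(2), $|[\Omega,y]|\le2$ and $\cent\Omega y\le\z Y$. So $\cent\Omega y$ is nontrivial and has index at most $2$ in $\Omega$. Hence at least a quarter of the elements of $\Omega$ are nontrivial and central in $Y$. Their preimages under the surjective homomorphism $x\mapsto(x_1S)^{2^{n-1}}$ from $B$ to $\Omega$ lie outside $X$, by \eqref{centre}. Thus $|X|\le\frac34|B|=|G|/8$, a contradiction. This proves the claim.

As $X$ is closed under conjugation, $x^2\in M$ for all $x\in X$. Suppose that a prime $p$ divides $o(x^2)$. By Lemma~\ref{simple}(3), $M$ has a character of $p$-defect zero. Let $\chi\in\irr G$ lie over it. The defect groups of the $p$-block of $\chi$ meet $M$ trivially \cite[Theorem 9.26]{Nav}, so none of them contains the $p$-part of $x$. Then $\chi(x)=0$ by \cite[Corollary 5.9]{Nav}, which is false. Hence $x^2=1$ for all $x\in X$.

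Let $I$ be the intersection of $X$ with a coset of $M$. If $u,u'\in I$, then $uu'$ lies in $M$ and is inverted by $u$. At most $|\cent Ms|$ elements of the coset invert a given $s\in M$, so $|I|^2\le\sum_{s\in M}|\cent Ms|=|\irr M|\,|M|$. The nonprincipal characters of $M$ have degree at least $3$, so $|\irr M|\le(|M|+8)/9<\frac9{64}|M|$. Therefore $|I|<\frac38|M|$ and $|X|<\frac38|B|\le|G|/8$, a contradiction.

We conclude that $E=1$ and $B=M$. Let $x\in X$ and $\theta\in\irr S$. By Lemma~\ref{basic}(2), some conjugate of $\Theta$ is nonzero at $x$, so some $T$-conjugate of $\theta$ is nonzero at $x_1$. Thus $|G|/8<|X|\le\rho(S)|M|$. Lemma~\ref{simple}(4) now gives $S=\Alt_7$ and $G=M$, so $G\cong\Alt_7$.
\end{proof}

\begin{pro}\label{nonsolv}
If $G$ is nonsolvable and $\P G<\frac78$, then $G$ is the direct product of $\Alt_7$ and an abelian group.
\end{pro}
\begin{proof}
We use induction on $|G|$. By Proposition~\ref{just}, we may assume that $G/W$ is nonsolvable for some minimal normal subgroup $W$. Then $G/W=J/W\times C/W$, with $J/W\cong\Alt_7$ and $C/W$ abelian. Since $386-210<2520/8$, Lemma~\ref{a7}(1) shows that some $x\in\N G$ has an image of order $6$ in $G/C\cong\Alt_7$.

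Suppose that $W$ is abelian and $[W,J]\ne1$. Then $\irr W$ is a nontrivial irreducible $\Alt_7$-module over the field $\mathbb F={\rm End}_G(\irr W)$, and $C$ acts on it by scalars. By Lemma~\ref{a7}(2) and (3), there is a one-dimensional $\mathbb F$-subspace whose stabilizer in $\Alt_7$ has no element of order $6$. But $x$ stabilizes a conjugate of this subspace by Lemma~\ref{basic}(1), a contradiction.

Suppose that $W$ is nonabelian and that $J$ permutes its simple factors nontrivially. Then $\Alt_7$ acts transitively on the set of $C$-orbits of factors. There is more than one such orbit, because a transitive abelian permutation group is self-centralizing. Some nonempty proper set $\Delta$ of these orbits is invariant under a $7$-cycle or under $\Alt_6$: if a $7$-cycle is transitive, the action is the natural one. Take a character of $W$ whose nonprincipal components are those in the orbits of $\Delta$. Then $x$ stabilizes a conjugate of $\Delta$, against Lemma~\ref{a7}(2).

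If $W$ is nonabelian and $J$ normalizes its simple factors, then $J=W\times\cent JW$, since $\Out(S)$ is solvable for every simple group $S$. So $G\cong\Alt_7\times C$.

If $[W,J]=1$, then $J'$ is $\Alt_7$, $2.\Alt_7$ or $3.\Alt_7$, and $[J',C]=1$ by the three subgroups lemma. In the last two cases, a character of the central product $G=J'C$ lying over the character in Lemma~\ref{a7}(4) is zero at $x$. So again $G\cong\Alt_7\times C$.

Now $1-\P G=\frac{193}{1260}(1-\P C)$, which gives $\P C<\frac12$. Hence $C$ is abelian by \cite[Theorem 1.1]{MTV}.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $G$ is nonsolvable, Proposition~\ref{nonsolv} gives (c). Otherwise, take $X=\N G$ in Setting~\ref{main}. By Proposition~\ref{solv}, $B$ is nilpotent. If $B$ is abelian, Proposition~\ref{abelian} gives (a). If not, Proposition~\ref{nilp} and Lemma~\ref{seven} give (a) with $m=7$, or (b) with $F=B$.
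\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B, every value below $\frac78$ is in the list. The numbers \eqref{values} are less than $\frac67+\frac1{64}<\frac78$, and they occur by Lemma~\ref{seven}. The value $\frac{m-1}m$ is taken by a Frobenius group with abelian kernel of prime power order and cyclic complement of order $m$ \cite[Remark 2.11]{ZYD}, and by an abelian group if $m=1$. The remaining value is taken by $\Alt_7$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $H$ be cyclic of order $6$, let $I$ be a finite set of positive integers, and let $n\ge3$ exceed all the members of $I$. Put
$$A=M_n\oplus\bigoplus_{i\in I}\OO/2^{n-i}\OO,\qquad G=A\rtimes H,$$
where $y$ acts trivially on the summands indexed by $I$. A character of $A$ moved by $y$ has trivial stabilizer in $H$. So $\N G\subseteq A$ and $\P G=\frac56+\frac16v(A)$. For $I=\emptyset$, Proposition~\ref{gap} gives $\P G=\frac78+\frac1{3\cdot4^n}$.

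For general $I$, choose $a=((u,u'),z)\in A$ uniformly at random. With probability $\frac14$ we have $2(u'-u)=0$, and then $a$ is not vanishing. Otherwise, after scaling by a unit, $u'=u+\frac14$ and $u$ is uniform in $2^{-n}\OO/\OO$.

Suppose that $o(u)=2^{j+1}$ with $j\ge3$; this fails with probability only $4^{3-n}$. If $2^jz\ne0$, then $a$ is vanishing by Lemma~\ref{cyc}(2). If $2^jz=0$, then by Lemma~\ref{cyc}(3) $a$ is non-vanishing exactly when $2^ju\ne\frac12$, which has conditional probability $\frac23$. Write $j=n-1-l$. The probability that $o(u)=2^{j+1}$ is $\frac34\cdot4^{-l}$, and the probability that $2^jz=0$ is $4^{-e_I(l)}$, where
$$e_I(l)=\sum_{i\in I}\max(0,\,l+1-i).$$
Put $s_I=\sum_{l\ge0}4^{-l-e_I(l)}$. As $n\to\infty$, we obtain
$$1-v(A)\to\tfrac14+\tfrac38s_I,\qquad\P G\to\tfrac{23}{24}-\tfrac1{16}s_I.$$

The definition of $s_I$ also makes sense for infinite $I$, and then $s_I$ is the limit of the numbers $s_{I\cap[1,N]}$. So $\frac{23}{24}-\frac1{16}s_I$ lies in the closure of $\mathcal P$ for every set $I$ of positive integers.

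Since $e_I(l)-e_I(l-1)=|I\cap[1,l]|$, the expansion of $s_I$ in base $4$ determines $I$. If $I$ is infinite, the gaps between the nonzero digits tend to infinity, so $s_I$ is irrational. It then gives a limit point of $\mathcal P$, because $\mathcal P\subseteq\mathbb Q$. Finally, if $I\subseteq[L,\infty)$ is infinite, then $0<\frac43-s_I\le\frac43\cdot4^{-L}$. The corresponding limit point lies in $(\frac78,\frac78+\frac1{12}4^{-L}]$, and there are uncountably many such sets $I$.
\end{proof}

\end{document}
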